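\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\sO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Jacobians of rational (quasi-)elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jacobian of a genus 1 fibration on a rational surface is again a
rational surface.  Rains determined which one, provided the anticanonical
curve $C$ underlying the multiple fiber is reduced: one divides $C$, along
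with the data on $C$ that define the surface, by the normal bundle of $C$.
We give a short proof that treats all such curves and all characteristics
at once.  In place of moduli spaces of semistable sheaves, we use a
determinant of cup products whose matrix becomes block triangular on the
multiple fiber.  The Picard lattices are then matched by applying
Riemann--Roch to the roots of $E_8$.
\end{abstract}

\tableofcontents

\section{Introduction}

It has been known since Halphen that nine points of a plane cubic $C$
whose sum is a point $q$ of order $r$ are the $r$-fold base points of a
pencil of genus 1 curves of degree $3r$.  Blowing them up gives a fibration
$X\to\P^1$ with multiple fiber $rC$.  Its Jacobian is a rational surface
with a section, so comes from a pencil of cubics, and thus from nine other
points on another cubic.  One would like to read off the second
configuration from the first.

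The answer is Theorem 7.1 of Rains \cite{R}, the result singled out in the
introduction of that paper and used there to prove a conjecture of Etingof,
Oblomkov and Rains \cite{EOR} on Deligne--Simpson problems.  If the
Jacobian is presented as the relative $\Pic^r$, then the new curve is
$C/\langle q\rangle$, and the new points are the images of the old ones.
The points may be infinitely near, the fibration may be quasi-elliptic, and
$C$ may be any reduced anticanonical curve on $X$.  Our aim is a simpler
proof of this statement (Theorem \ref{thm:main} below), in the same
generality.

The proof in \cite{R} finds the relative $\Pic^r$ inside a moduli space of
semistable sheaves on $X$.  This requires classifying the sheaves on $rC$
up to $S$-equivalence, locating the right component of the moduli space,
and proving smoothness at strictly semistable points by means of an
auxiliary algebraic space.  The Picard lattices are compared by deforming
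to a generic surface, and two cases, of types $I_8$ and $I_9$, are settled
separately from Weierstrass equations.  (The subject is taken up again in
the monograph \cite[\S7.2]{Rbook}; our comparison is with the argument in
\cite{R}.  Related moduli spaces that carry a universal sheaf are
identified in \cite{Rnc} by derived equivalences, but $\Pic^r$ carries none
when $r>1$.)

We will only need line bundles.  To a line bundle $M$ of degree $r$ on the
generic fiber we attach a few determinants, and these embed $\Pic^r$ in a
projective space.  On $rC$, the bundle $M$ is filtered by $r$ line bundles
of degree 1 on $C$, forming an orbit under $q$.  Each determinant therefore
specializes to a product over that orbit, which is to say a norm from $C$
to its quotient.  Comparing Hilbert polynomials shows that the quotient is
the entire special fiber.  It is then easy to transport divisor classes
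from $X$ to the new surface.  The resulting map is an isometry because a
root of $E_8$ is either vertical or has no cohomology on any fiber, and
both properties survive the transport.  No stability condition or
deformation is involved, and there are no exceptional cases.

Several ingredients are borrowed.  That the two special fibers are
isogenous is classical; see \cite[\S2]{DLPU}, and Raynaud \cite{Ray} for
the general theory, which we do not use.  The determinants are theta
functions in the sense of Faltings \cite{Fa} and Esteves \cite[\S5]{Es},
higher rank relatives of the tau functions in \cite{R}.  The plan of
recognizing the surface from the restriction of its Picard lattice to an
anticanonical curve is that of \cite{R}, in the tradition of Looijenga
\cite{Lo}, and our Riemann--Roch calculation has a counterpart in \cite{R}
for generic surfaces.  Apart from textbook material (Kodaira's list of
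fibers, Tsen's theorem, minimal regular models \cite[\S9.3]{Liu}), the one
result we quote is the rationality of the Jacobian, which \cite{R} also
quotes.

\section{Quotients of anticanonical curves}

We work over an algebraically closed field $k$ of any characteristic.  Let
$X$ be a smooth projective rational surface with a reduced anticanonical
curve $C$, such that $rC$ is the fiber over $0$ of an elliptic or
quasi-elliptic fibration $X\to\P^1$.  Then $-K_X$ is nef, $K_X^2=0$, the
fibration is relatively minimal with no other multiple fiber, and
$q:=\sO_X(C)|_C$ has exact order $r$ in $G:=\Pic^0(C)$; see for instance
\cite[\S2]{DM}.

A \emph{blowdown structure} $\Gamma$ on $X$ is a chain of blowups of points
\[
X=X^{(9)}\to X^{(8)}\to\cdots\to X^{(0)}=\P^2 .
\]
It gives a basis $h,e_1,\dots,e_9$ of $\Pic(X)$, consisting of the total
transforms of a line and of the exceptional curves, and hence a
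\emph{restriction map} $\phi:\Z^{10}\cong\Pic(X)\to\Pic(C)$.  In \cite{R}
the chain ends at a Hirzebruch surface instead.  This is equivalent when
$-K$ is nef: after an elementary transformation, which is a fixed change of
basis, we may take the Hirzebruch surface to be odd, and it is then $F_1$
because no curve has self-intersection below $-2$.

Let $C_1,\dots,C_n$ be the components of $C$.  By Kodaira's list, we can
write $C^{\sm}=\{1,\dots,n\}\times G$, with $C$ recovered as follows.
\begin{itemize}
\item If $G$ is an elliptic curve, then $n=1$ and $C=C^{\sm}$.
\item If $G=\G_m$ (type $I_n$), complete each copy of $G$ to a line, and
  join $\infty$ on each line to $0$ on the next, cyclically, in a node.
\item If $G=\G_a$ (types $II$, $III$, $IV$), then $n\le3$.  Join the $n$
  points $\infty$, a function being regular there if its branches have a
  common finite value and their coefficients of $1/z$ sum to zero.
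\end{itemize}
In each case $\omega_C\cong\sO_C$ and $\Pic(C)=\Z^n\times G$, where the
point $(i,z)$ has class $(\delta_i,z)$ and $\delta_i$ is the $i$-th basis
vector.

Let $C'$ be the curve built by the same rule from $G/\langle q\rangle$.
Here we identify $\G_m/\langle q\rangle$ with $\G_m$ by $z\mapsto z^r$, and
$\G_a/\langle q\rangle$ with $\G_a$ by $z\mapsto\prod_{0\le j<r}(z-jq)$.
The quotient map of groups induces
\[
\nu:C\to C',\qquad N:\Pic(C)\to\Pic(C').
\]
The homomorphism $N$ preserves the degree on each component, has kernel
$\langle q\rangle$, and takes $\sO_C(y)$ to $\sO_{C'}(\nu y)$ for $y\in
C^{\sm}$.  Translation by $q$ is an automorphism $\tau$ of $C$ that fixes
each singular point and each branch through it, and
$C'^{\sm}=C^{\sm}/\langle\tau\rangle$.

\begin{rem}
If $G\ne\G_a$, then $C'$ is the scheme-theoretic quotient
$C/\langle\tau\rangle$.  If $G=\G_a$ and $r>1$, then $r$ is the
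characteristic, and the quotient in \cite{R} must be understood as above,
as the curve of the same type with smooth locus
$C^{\sm}/\langle\tau\rangle$.  For example, the scheme-theoretic quotient
of a cuspidal curve is $\P^1$, which cannot be anticanonical.
\end{rem}

\begin{thm}[Rains]\label{thm:main}
Let $Y\to\P^1$ be the minimal proper regular model of the relative $\Pic^r$
of $X$.  Then the fiber of $Y$ over $0$ is an anticanonical curve that can
be identified with $C'$, and $Y$ has a blowdown structure $\Gamma'$ with
restriction map $N\circ\phi$.  Up to isomorphism, $(Y,\Gamma',C')$ is the
only triple of a rational surface, a blowdown structure and an
anticanonical embedding of $C'$ with this restriction map.
\end{thm}

We begin with two elementary facts about sections on $C$ and $C'$.

\begin{lem}\label{lem:norm}
Let $L$ be an ample line bundle on $C$, and let $s'_1,\dots,s'_d$ be
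nonzero sections of $NL$ that vanish at no singular point.  Then there are
sections $s_1,\dots,s_d$ of $L$ with $\nu_*\dv(s_a)=\dv(s'_a)$ and
\[
\prod_{0\le j<r}(s_a/s_b)\circ\tau^j=(s'_a/s'_b)\circ\nu .
\]
\end{lem}

\begin{proof}
Lift $\dv(s'_a)$ to $C^{\sm}$ point by point.  The class of the lift
differs from $L$ by a power of $q$, so after moving one point by a power of
$\tau$ we get the divisor of a section $s_a$ of $L$.  The two sides of the
identity now have the same divisor, so their ratio is constant on each
component.  It has the same value on all branches at a singular point, so
is constant on $C$.  Rescaling the $s_a$ makes these constants $1$.
\end{proof}

\begin{lem}\label{lem:sections}
Let $B$ be a line bundle on $C$.
\begin{itemize}
\item[(a)] If a nonzero section of $B$ vanishes identically on some
  component, then $\deg_Z B\ge2$ for each connected component $Z$ of its
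  support.  Conversely, if $\deg_ZB\ge2$ for some connected subcurve
  $Z\ne C$, then $H^0(B)\ne0$.  The same holds on $C'$.
\item[(b)] If $\deg B=0$ and $H^0(C',NB)\ne0$, then $H^0(C,B\otimes
  q^j)\ne0$ for some $j$.
\end{itemize}
\end{lem}

\begin{proof}
A connected subcurve $Z\ne C$ has arithmetic genus $0$ and
$Z\cdot(C-Z)=2$.  The sections of $B$ supported on $Z$ are thus the
sections of a line bundle on $Z$ of degree $\deg_ZB-2$ and Euler
characteristic $\deg_ZB-1$.  This proves (a) for $C$, and when $C$ is
reducible $C'$ is a copy of $C$.

For (b), take a nonzero section of $NB$.  If it vanishes identically on no
component, then $NB$ is trivial, so $B\in\langle q\rangle$.  Otherwise (a)
gives $H^0(B)\ne0$, since $N$ preserves degrees.
\end{proof}

\section{The special fiber from determinants}

We first record some general facts about $Y$.  Let $F$ be a separable
algebraic extension of $k(\P^1)$.  The curve $Y_F$ is the regular
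compactification of $\Pic^r_{X_F/F}$, which is its smooth locus.  Rational
points of a regular curve are smooth, and $F$ has trivial Brauer group by
Tsen's theorem, so $Y(F)$ is the set of classes $[M]$ of line bundles of
degree $r$ on $X_F$.  If $o\in X(F)$, then $x\mapsto[\sO(x+(r-1)o)]$ extends
to an isomorphism $X_F\cong Y_F$.  The induced isomorphism of Jacobians
does not depend on $o$, so descends to give, for every $F$,
\begin{equation}\label{eq:abel}
\Pic^0(X_F)=\Pic^0(Y_F),\qquad M\otimes M'^{-1}\longleftrightarrow[M]-[M'].
\end{equation}

The curve $e_9$ has degree $r$ over $\P^1$, so gives a section $P$ of $Y$.
Thus $Y$ is the Jacobian fibration of $X$.  We now quote
\cite[Prop.~5.6.1]{CD}: \emph{the Jacobian fibration of a relatively
minimal elliptic or quasi-elliptic fibration on a rational surface is a
rational surface.}  Consequently the fibers of $Y$ are anticanonical,
$\Pic(Y)$ has rank $10$, and $P$ is a $-1$-curve.

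Let $R_t$ be the henselization of the local ring of $\P^1$ at $t$.  For
$t\ne0$, the fiber $X_t$ has a component of multiplicity 1, so $X_{R_t}$
has a section $o$.  Fixing one, we obtain from the uniqueness of minimal
models an isomorphism
\begin{equation}\label{eq:away}
X_{R_t}\cong Y_{R_t}\qquad(t\ne0),
\end{equation}
which induces \eqref{eq:abel} on generic fibers.

This leaves the fiber over $0$.  From now on $R=R_0$, and $F$ is its
fraction field.  A \emph{transversal} is an effective divisor $\tilde y$ on
$X_R$ with no vertical component and with $\tilde y\cdot C=1$.  It meets
$C$ in a single smooth point, which we denote by $y$.  It has degree $r$ on
$X_F$, so defines a point $[\tilde y]\in Y(F)$.  Since $R$ is henselian, a
curve on $X$ transverse to $C$ splits over $R$ into transversals, and in
particular every point of $C^{\sm}$ lies on one.  Moreover,
\begin{equation}\label{eq:points}
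\text{every point of $Y(F)$ has the form $[\tilde y]$.}
\end{equation}
Indeed, a line bundle of degree $r$ on $X_F$ has a nonzero section, and the
closure of its divisor has intersection number $r$ with $rC$.

\begin{prop}\label{prop:model}
The curve $Y_F$ has a flat projective model $\cY$ over $R$ with special
fiber $C'$, in which $[\tilde y]$ specializes to $\nu(y)$ for every
transversal $\tilde y$.
\end{prop}

\begin{proof}
Let $L$ be a power of an ample bundle on $X$, large enough that $L$ has
degree at least $3$ on each $C_i$ and $N(L|_C)$ is very ample.  Put
$d=L\cdot C$.  A general basis $s'_1,\dots,s'_d$ of $H^0(C',N(L|_C))$
embeds $C'$ in $\P^{d-1}_k$.  Let $s_1,\dots,s_d$ be the sections of $L|_C$
given by Lemma \ref{lem:norm}.

Put $V=H^1(C,L^{-1})=H^0(C,L)^*$, and fix an isomorphism
$\bigwedge^dV\cong k$.  For each $a$, choose a basis
$\bar\xi_{a,1},\dots,\bar\xi_{a,d-1}$ of the hyperplane $s_a^\perp\subset
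V$, scaled so that
\begin{equation}\label{eq:wedge}
\bar\xi_{a,1}\wedge\dots\wedge\bar\xi_{a,d-1}\wedge v=\langle s_a,v\rangle
\qquad(v\in V).
\end{equation}
Since $H^2$ of a coherent sheaf on $X_R$ vanishes, these classes lift to
$\xi_{a,i}\in H^1(X_R,L^{-1})$.  For a line bundle $M$ of degree $r$ on the
generic fiber, let $\theta_a(M)$ be the determinant of
\begin{equation}\label{eq:cup}
H^0(M)^{\oplus(d-1)}\to H^1(M\otimes L^{-1}),\qquad
(m_i)\mapsto\sum_i m_i\cup\xi_{a,i}.
\end{equation}
Both spaces have dimension $r(d-1)$ and neither depends on $a$, so
$(\theta_1(M),\dots,\theta_d(M))$ is well defined up to a common scalar.

We first compute its specialization when $M=\sO(\tilde y)$.  The
restriction of $M$ to the special fiber $rC$ is filtered by the images of
the sheaves $M(-jC)$, with quotients
\[
M|_C\otimes q^{-j}\cong\sO_C(y_j),\qquad y_j=\tau^{-j}y,\quad 0\le j<r.
\]
We have $H^1(\sO_C(y_j))=0$ and $H^0(C,L^{-1}(y_j))=0$.  Hence the two
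sides of \eqref{eq:cup}, computed on $X_R$, are free $R$-modules, and their
reductions are filtered with the corresponding cohomology groups on $C$ as
quotients.  Cup product respects these filtrations.  Now
$H^0(\sO_C(y_j))=k$ and $H^1(C,L^{-1}(y_j))=V/kv_j$, where $v_j$ is
evaluation at $y_j$.  The $j$-th diagonal block of the reduction of
\eqref{eq:cup} is therefore the map $k^{d-1}\to V/kv_j$ with columns
$\bar\xi_{a,i}$, and by \eqref{eq:wedge} its determinant is $s_a(y_j)$.  By
Lemma \ref{lem:norm}, the products $\prod_js_a(y_j)$ are not all zero, and
\begin{equation}\label{eq:special}
\bigl[\theta_a(\sO(\tilde y))\bigr]_a
\quad\text{specializes to}\quad
\Bigl[\prod_{0\le j<r}s_a(y_j)\Bigr]_a=\bigl[s'_a(\nu y)\bigr]_a .
\end{equation}

Next we let $M$ vary.  Let $F^s$ be a separable closure of $F$, put
$E=X_{F^s}$, and choose a line bundle $B$ of degree $r+1$ on $E$.  Then
$x\mapsto[B(-x)]$ identifies $E$ with $Y_{F^s}$.  Twisting
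$0\to I_\Delta\to\sO_{E\times E}\to\sO_\Delta\to0$ by $B$ or $B\otimes
L^{-1}$ on one factor and pushing forward to the other, we get exact
sequences of vector bundles
\[
0\to\mathcal A\to H^0(B)\otimes\sO_E\to B\to0,\qquad
0\to B\otimes L^{-1}\to\mathcal B\to H^1(B\otimes L^{-1})\otimes\sO_E\to0 .
\]
The fibers of $\mathcal A$ and $\mathcal B$ at $[M]$ are $H^0(M)$ and
$H^1(M\otimes L^{-1})$.  Thus the $\theta_a$ are sections of
\[
(\det\mathcal A)^{1-d}\otimes\det\mathcal B\cong B^d\otimes L^{-1},
\]
a line bundle of degree $d(r+1)-dr=d$.  The rational map to $\P^{d-1}$ that
they define commutes with the Galois group, since the $\xi_{a,i}$ are
defined over $F$, so it descends to $Y_F$.

Let $\cY\subset\P^{d-1}_R$ be the closure of its image.  By
\eqref{eq:special}, the special fiber of $\cY$ contains every point of
$C'^{\sm}$, so contains the reduced curve $C'$.  As $C'$ lies in no
hyperplane, neither does the generic fiber of $\cY$.  The $\theta_a$ are
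therefore a basis for the sections of a line bundle of degree $d\ge3$ on a
geometrically integral curve of arithmetic genus 1.  So they embed $Y_F$,
with Hilbert polynomial $m\mapsto dm$.  By flatness, the special fiber of
$\cY$ has this Hilbert polynomial too.  So does its subscheme $C'$, and the
two are equal.
\end{proof}

\begin{prop}\label{prop:regular}
The model $\cY$ is isomorphic to $Y_R$.
\end{prop}

\begin{proof}
On either $X$ or $Y$, if the fiber over $t$ has $n_t$ components, then
restriction of divisors to the generic fiber gives
\[
10=2+\rank\Pic^0(\text{generic fiber})+\sum_t(n_t-1).
\]
By \eqref{eq:abel} and \eqref{eq:away}, the fiber $Y_0$ must have exactly
$n$ components.

The surface $\cY$ is normal, since its generic fiber is regular and its
special fiber is reduced.  Its minimal desingularization $W$ is a regular
model of $Y_F$, so we have birational morphisms $\cY\leftarrow W\to Y_R$.
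We claim that $Y_0$ is reduced.  For $n\le4$ this holds by Kodaira's list.
For $n>4$ the curve $C'$ is nodal, so $W$, and hence $Y_R$, has reduced
special fiber.

By Hensel's lemma, then, the strict transform in $W$ of any component of
$Y_0$ meets a section.  By \eqref{eq:points} and Proposition
\ref{prop:model}, that section meets $C'$ in a smooth point, over which
$W\to\cY$ is an isomorphism.  So none of these $n$ strict transforms is
contracted in $\cY$.  Since $C'$ has only $n$ components, the two morphisms
contract the same curves, and their normal targets are isomorphic.
\end{proof}

\section{Divisors on the relative Picard surface}

We now identify $Y_0$ with $C'$.  Together with \eqref{eq:away}, this
matches the components of each fiber of $X$ with those of the corresponding
fiber of $Y$, preserving their intersection numbers.

\begin{prop}\label{prop:isometry}
There is an isometry $\Psi:\Pic(X)\cong\Pic(Y)$ such that
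\begin{equation}\label{eq:psi}
\Psi(K_X)=K_Y,\qquad\Psi(e_9)=P,\qquad
\Psi(D)|_{C'}=N(D|_C)\quad\text{for all }D\in\Pic(X).
\end{equation}
\end{prop}

\begin{proof}
We have an orthogonal decomposition $\Pic(X)=\langle
K_X,e_9\rangle\oplus\Lambda$, where $\Lambda$ is the negative definite
$E_8$ lattice.  The first two conditions define an isometry on the first
summand.  The third holds for $K_X$ because $N(q)$ is trivial, and for
$e_9$ by Proposition \ref{prop:model}, because $e_9$ is a transversal over
$R$.

For $D\in\Lambda$, define a line bundle $D_t$ on each $Y_{R_t}$ as follows.
If $t\ne0$, transport $\sO_X(D)$ by \eqref{eq:away}.  If $t=0$, write $D$
as a difference of very ample curves transverse to $C$.  Over $R$ this
expresses $D$ as a combination $\sum m_i\tilde y_i$ of transversals, and we
let $D_0$ be the class of the combination $\sum m_i[\tilde y_i]$ of
sections of $Y_R$.  By Proposition \ref{prop:model},
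$D_0|_{C'}=N(D|_C)$.

On the generic fiber, every $D_t$ is the class that corresponds to $D$
under \eqref{eq:abel}.  Take any divisor on $Y$ with this generic class.
Over $R_t$ its class differs from $D_t$ by a vertical divisor, which is
principal if $Y_t$ is irreducible.  After correcting at the finitely many
reducible fibers and adding a multiple of a fiber, we obtain a class
$\Psi(D)$ that restricts to every $D_t$ and is orthogonal to $P$.  It has
the same degrees as $D$ on the components of fibers, so is also orthogonal
to $K_Y$.  A class on $Y$ is determined by its generic restriction and its
degrees on $P$ and on those components.  Hence $\Psi$ is well defined and
additive, and it satisfies \eqref{eq:psi}.

Let $\alpha\in\Lambda$ be a root; we claim that $\Psi(\alpha)^2=-2$.  If
$\alpha$ is the class of a vertical divisor, then up to a multiple of a
fiber, $\Psi(\alpha)$ is the same combination of components on $Y$, and the
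claim follows.  Otherwise, none of the classes $\pm\alpha+mK_X$ with
$m\in\Z$ is effective, since an effective divisor orthogonal to $K_X$ is
vertical.  As $\chi(\sO_X(\alpha+mK_X))=0$, Serre duality gives
\[
H^*(X,\sO_X(\alpha+mK_X))=0\qquad(m\in\Z).
\]
It follows that $\sO_X(\alpha)$ has no cohomology on any fiber, and that
$\alpha|_C\otimes q^j$ has none on $C$, for any $j$.  By \eqref{eq:away}
and Lemma \ref{lem:sections}(b), $\Psi(\alpha)$ has no sections on any
fiber of $Y$, and being of degree $0$ it has no cohomology there.  Thus
\[
0=\chi(\sO_Y(\Psi(\alpha)))=1+\Psi(\alpha)^2/2,
\]
as claimed.

The symmetric form $b(x,x')=\Psi(x)\cdot\Psi(x')-x\cdot x'$ on $\Lambda$
therefore has $b(\alpha,\alpha)=0$ for every root.  The sum of the simple
roots along a path in the Dynkin diagram is a root, so induction on the
length of the path shows that $b$ vanishes on every pair of simple roots.
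Hence $\Psi$ preserves intersection numbers.  It is bijective because
$\Pic(X)$ is unimodular and both lattices have rank $10$.
\end{proof}

\section{Blowdown structures}

It remains to make $\Psi(h),\Psi(e_1),\dots,\Psi(e_9)$ the basis of a
blowdown structure.  This is the standard argument with reflections in
$-2$-curves; compare \cite{Lo} and \cite[Lem.~2.4]{DLPU}.

\begin{lem}\label{lem:blowdown}
The isometry in Proposition \ref{prop:isometry} can be chosen to take the
basis of $\Gamma$ to the basis of a blowdown structure on $Y$.
\end{lem}

\begin{proof}
Any isometry satisfying \eqref{eq:psi} takes $C_i$ to the corresponding
component $C'_i$ of $C'$, since $\Psi(C_i)\cdot\Psi(D)=C_i\cdot
D=C'_i\cdot\Psi(D)$ for all $D$.

Begin by contracting $\Psi(e_9)=P$.  Suppose that
$\Psi(e_9),\dots,\Psi(e_{j+1})$ have been contracted in turn, where $1\le
j\le8$, giving a surface $S$.  Then $-K_S$ is nef and $K_S^2>0$, so
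$K_S^\perp$ is negative definite, and the irreducible curves in it are
$-2$-curves.  The class $\epsilon=\Psi(e_j)\in\Pic(S)$ has
$\epsilon^2=\epsilon\cdot K_S=-1$, so is effective by Riemann--Roch.

Suppose $\epsilon\cdot\Theta<0$ for a $-2$-curve $\Theta$ on $S$.  If
$\Theta$ were the image of some $C'_i$, then the image of $C_i$ in
$X^{(j)}$ would be an irreducible curve of self-intersection $-2$ meeting
the $-1$-curve $e_j$ negatively, which is impossible.  As $\Theta\cdot
K_S=0$, we conclude that $\Theta$ is disjoint from the image of $C'$.
Composing $\Psi$ with the reflection in $\Theta$ thus preserves
\eqref{eq:psi} and the classes already contracted.  It also lowers the
degree of the effective class $\epsilon$ with respect to a fixed ample
class.  After finitely many such steps, $\epsilon$ meets every $-2$-curve
nonnegatively.

Since $-K_S\cdot\epsilon=1$, we can write $\epsilon\sim E+T$, where $E$ is
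irreducible with $K_S\cdot E=-1$, and $T$ is a sum of $-2$-curves.  By
adjunction,
\[
-1\le E^2=(\epsilon-T)^2=-1-2\epsilon\cdot T+T^2\le-1+T^2 .
\]
Thus $T=0$, and $\epsilon$ is the class of a $-1$-curve, which we contract.
After nine contractions we reach a rational surface of Picard rank 1, that
is, $\P^2$.  Finally $\Psi(h)$ is the class of a line, because
$\Psi(K_X)=K_Y$.
\end{proof}

This proves the existence part of Theorem \ref{thm:main}.  Uniqueness is
the reconstruction lemma of \cite[\S5.2]{R}, which is needed there to state
the theorem.  We include a proof for completeness.

\begin{lem}\label{lem:unique}
A rational surface $S$ with a blowdown structure and an anticanonical
embedding of $C'$ is determined up to isomorphism by its restriction map
$\phi'$.
\end{lem}

\begin{proof}
If $D$ is $h$ or some $e_j$, then $H^*(S,\sO_S(-D))=0$, so by Serre duality
restriction is an isomorphism $H^0(S,\sO_S(D))\cong H^0(C',\phi'(D))$.  In
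particular $\phi'(h)$ determines the map $C'\to S^{(0)}=\P^2$, up to a
change of coordinates.

Suppose the map $C'\to S^{(j-1)}$ is known.  The bundle $\phi'(e_j)$ has a
nonzero section $\sigma$, unique up to scalars.  Its zero locus $C'\cap
e_j$ is nonempty and maps to the center of the next blowup, so $S^{(j)}$ is
known.  Choose a class $A$ on $S^{(j-1)}$ with $A-e_j$ very ample on
$S^{(j)}$.  The map $C'\to S^{(j)}$ is determined by the restriction
\[
H^0(S^{(j)},\sO(A-e_j))\to H^0(C',\phi'(A-e_j)).
\]
Its product with $\sigma$ is known up to a scalar, being the restriction of
sections of $A$.  It thus suffices to show that multiplication by $\sigma$
is injective.  A section killed by $\sigma$ is supported on components
contained in $e_j$.  Any union of such components pushes forward on
$S^{(j)}$ to zero or to the exceptional curve, so $A-e_j$ has degree at
most 1 on it.  By Lemma \ref{lem:sections}(a), the section is zero.
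\end{proof}

Theorem \ref{thm:main} now follows from Propositions \ref{prop:model},
\ref{prop:regular} and \ref{prop:isometry} and Lemmas \ref{lem:blowdown}
and \ref{lem:unique}.\qed

\begin{rem}
The identification $Y_0\cong C'$ for which the restriction map is
$N\circ\phi$ is always the natural one, in which $[\tilde y]$ specializes
to $\nu(y)$.  In \cite{R} this compatibility is left open for the
exceptional $I_8$ and $I_9$ cases, where the $-1$-classes transverse to $C$
fail to generate $\Pic(X)$.  That difficulty does not arise here, because
transversals need only exist over $R$.
\end{rem}

\begin{rem}
When $C$ has type $I_n$, the map $N$ raises each parameter in $\G_m$ to the
$r$-th power.  This is the form in which the theorem is applied in
\cite[\S9]{R} to the conjecture of \cite{EOR}.
\end{rem}

\end{document}
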